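\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\par\smallskip\noindent{\it Step #1. #2}\par}

\begin{document}
\title{A Short Proof of the Classification of Entire Radial Solutions of the Chern-Simons SU$(3)$ System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang and Lin showed that an entire radial solution of the self-dual SU$(3)$ Chern-Simons system is topological, non-topological or of mixed type. We give a short and elementary proof of this theorem. It rests on one barrier and two monotone quantities, and it involves no study of the oscillations or intersections of the components. The decay rates and the integrability of the nonlinear terms are then obtained as consequences. The same argument classifies the limits at infinity for a Cartan matrix of any rank.
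\end{abstract}

\section{Introduction}

Self-dual vortices in the relativistic Chern-Simons theory were found by Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW} in the Abelian case. The non-Abelian theory is due to Kao-Lee \cite{KL} and Dunne \cite{D1,D2}, and Yang \cite{Y} constructed its topological solutions. For the gauge group SU$(3)$, with all vortices placed at the origin, the self-dual equations take the form
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\Delta u&=-2e^u+e^v+4e^{2u}-2e^{2v}-e^{u+v}+4\pi N_1\delta_0\\
\Delta v&=e^u-2e^v-2e^{2u}+4e^{2v}-e^{u+v}+4\pi N_2\delta_0
\end{aligned}
\right.
\qquad\text{in }\R^2,
\end{equation}
where $N_1,N_2\ge 0$. An \emph{entire radial solution} is a pair of $C^2$ functions of $r=|x|\in(0,\infty)$ which solves \eqref{sys} away from the origin and satisfies
\[
u=2N_1\log r+O(1),\qquad v=2N_2\log r+O(1)\qquad\text{as }r\to0^+.
\]
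The nonlinear terms are then bounded near the origin, so $u-2N_1\log r$ and $v-2N_2\log r$ extend to $C^2$ functions on $\R^2$. Nothing is assumed at infinity. According to its behavior as $r\to\infty$, a solution is called
\begin{itemize}
\item[(I)] {\bf topological} if $(u,v)\to(0,0)$;
\item[(II)] {\bf non-topological} if $(u,v)\to(-\infty,-\infty)$;
\item[(III)] {\bf mixed-type} if $(u,v)\to(\log\frac12,-\infty)$ or $(u,v)\to(-\infty,\log\frac12)$.
\end{itemize}

The following two theorems are due to Huang-Lin \cite[Theorems 1.1 and 1.2]{HL1}. The second is their main result, and our purpose is to prove it simply.

\begin{theorem}\label{neg}
For an entire radial solution of \eqref{sys}, either $u\equiv v\equiv0$, or both $u$ and $v$ are negative on $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{main}
Every entire radial solution of \eqref{sys} is of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
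\end{theorem}

Huang-Lin extended these results to competitive systems of rank two in \cite{HL2}; see \cite[Theorem A]{CL} for the statement. The classification is a starting point for later work on non-topological and mixed-type solutions \cite{CL,CKLL,KLL}. We know of no proof of it besides those of \cite{HL1,HL2}.

As in \cite{HL1}, it is convenient to split the nonlinear terms. Throughout, we write
\[
a=e^u,\qquad b=e^v,\qquad f_1=a(1-2a+b),\qquad f_2=b(1-2b+a).
\]
With $'=d/dr$ and $\Delta w=w''+w'/r$, the system reads
\begin{equation}\label{ode}
\Delta u=f_2-2f_1,\qquad \Delta v=f_1-2f_2\qquad\text{for }r>0.
\end{equation}
The difficulty is that $f_1$ and $f_2$ have no evident sign. In \cite{HL1} it is shown that, for a solution which is not topological, $u,v<\log\frac12$ for large $r$, so that $f_1,f_2>0$ there. This takes four sections of case analysis on the critical points and intersections of $u$ and $v$. The integrability of $f_1$ and $f_2$ is proved next, and Theorem \ref{main} comes last.

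Our proof needs neither the sign nor the integrability of $f_1,f_2$. We use instead the function $\Phi=e^u+e^v-u-v$, whose Laplacian is a sum of squares:
\begin{equation}\label{key}
\Delta\Phi=a\,u'^2+b\,v'^2+a(1-2a+b)^2+b(1-2b+a)^2.
\end{equation}
Thus $r\Phi'$ is monotone. The usual energy of \eqref{ode} gives $\int_1^\infty\Phi'^2\,dr/r<\infty$, and these two facts force $\Phi'\to0$. Hence the last two terms of \eqref{key} tend to zero. Their common zeros are exactly the four limits in (I)--(III).

The ingredients are classical. Identity \eqref{key} is Bogomolny's expression of the energy density of a self-dual field as a divergence (see \cite{KL,D2}). The energy identity for \eqref{ode} is the differential form of the Pohozaev identity \cite[Lemma 7.2]{HL1}, and it is the basic tool for equations with vanishing friction (see \cite{CEG}). The barrier is of Keller-Osserman type \cite{Ke,O}. Our contribution is the way in which the two identities are combined. No result of these papers is assumed below.

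Once the limit is known, the finer conclusions of \cite{HL1} on the behavior at infinity follow quickly.

\begin{corollary}\label{rates}
Let $(u,v)$ be an entire radial solution of \eqref{sys}. As $r\to\infty$, the following hold.
\begin{itemize}
\item[(1)] In case {\rm(I)}, $u$ and $v$ decay exponentially.
\item[(2)] In case {\rm(II)}, $u=-\beta_1\log r+O(1)$ and $v=-\beta_2\log r+O(1)$, where $\beta_1,\beta_2>2$ and
\begin{equation}\label{ineq}
\beta_1^2+\beta_1\beta_2+\beta_2^2-4(N_1^2+N_1N_2+N_2^2)>6(2N_1+2N_2+\beta_1+\beta_2).
\end{equation}
\item[(3)] In case {\rm(III)}, the unbounded component is $-\beta\log r+O(1)$ with $\beta>2$, and the other one is $\log\frac12+O(r^{-\beta})$.
\end{itemize}
In all cases $f_1,f_2\in L^1(\R^2)$. Unless $u\equiv v$, the function $u-v$ has finitely many zeros.
\end{corollary}

Since we never compare $u$ with $v$ at infinity, the number of components plays no role. For an $n\times n$ matrix $K$, consider the radial system
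\begin{equation}\label{gen}
\Delta u_i=-\sum_{j=1}^nK_{ij}\,e^{u_j}\Big(1-\sum_{k=1}^nK_{jk}e^{u_k}\Big),\qquad i=1,\dots,n.
\end{equation}
For $J\subset\{1,\dots,n\}$, let $K_J=(K_{ij})_{i,j\in J}$.

\begin{theorem}\label{rank}
Suppose that $DK$ is symmetric and positive definite for some diagonal matrix $D$ with positive diagonal entries. For any solution of \eqref{gen} on $[1,\infty)$, there is a set $J\subset\{1,\dots,n\}$ such that, as $r\to\infty$,
\[
e^{u_i}\to\sum_{j\in J}(K_J^{-1})_{ij}\quad\text{for }i\in J,\qquad u_i\to-\infty\quad\text{for }i\notin J.
\]
\end{theorem}

The hypothesis holds for the Cartan matrix of every semi-simple Lie algebra. We have not found Theorem \ref{rank} in the literature for $n\ge3$.

Theorem \ref{neg} is proved in Sect.~2, and Theorem \ref{main} in Sect.~3. These two sections contain the whole proof of the classification. Corollary \ref{rates} is derived in Sect.~4, and systems of higher rank are treated in Sect.~5.

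\section{PROOF OF THEOREM \ref{neg}}

Expanding both sides, one checks that
\begin{equation}\label{fac}
f_2-2f_1=(a-b)(3a+2b-1)+a(a-1).
\end{equation}

\step{1}{We show that $u\le0$ and $v\le0$.}
On the disc $B_R=\{|x|<R\}$, the function $z=24R^2(R^2-r^2)^{-2}$ satisfies
\begin{equation}\label{bar}
\Delta z=\frac{24R^2(8R^2+16r^2)}{(R^2-r^2)^4}\le z^2,\qquad z\to\infty\quad\text{as }r\to R.
\end{equation}
Suppose that $\max(u,v)-z$ is positive somewhere in $B_R$. Then it attains a positive maximum at some $x_0\in B_R$. By symmetry we may assume $u(x_0)\ge v(x_0)$, so that $u-z$ is also maximal at $x_0$. If $x_0=0$, then necessarily $N_1=0$, so in any case $u$ is $C^2$ near $x_0$. At $x_0$ we have $u>z>0$ and $a\ge b$. By \eqref{fac} and $e^u-1>u$,
\[
\Delta u\ge a(a-1)>u^2>z^2\ge\Delta z\qquad\text{at }x_0,
\]
which is impossible at a maximum of $u-z$. Hence $u,v\le z$ in $B_R$. Letting $R\to\infty$ at a fixed point gives $u,v\le0$.

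\step{2}{The inequalities are strict unless $u\equiv v\equiv0$.}
Suppose, say, that $u(r_0)=0$ for some $r_0>0$. This is a maximum of $u$, so \eqref{fac} gives $0\ge\Delta u=2(1-b^2)$ at $r_0$. Hence $v(r_0)=0$ as well. Then $u'(r_0)=v'(r_0)=0$, and $u\equiv v\equiv0$ by uniqueness for the initial value problem. \qed

\section{PROOF OF THEOREM \ref{main}}

Besides $\Phi=a+b-u-v$, we use the quantities
\begin{gather*}
Q=u'^2+u'v'+v'^2,\qquad W=a(1-a)+b(1-b)+ab,\qquad E=Q+3W,\\
G=a(1-2a+b)^2+b(1-2b+a)^2.
\end{gather*}

\begin{lemma}\label{id}
For $r>0$,
\begin{align}
E'&=-\frac{2Q}{r},\label{energy}\\
\Delta\Phi&=a\,u'^2+b\,v'^2+G.\label{bog}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ode}, $\Delta(2u+v)=-3f_1$ and $\Delta(u+2v)=-3f_2$. Since $W'=f_1u'+f_2v'$, we get
\[
Q'=u'(2u+v)''+v'(u+2v)''=-3W'-\frac{2Q}{r},
\]
which is \eqref{energy}. Next, $\Delta e^u=a(u'^2+\Delta u)$ and $\Delta e^v=b(v'^2+\Delta v)$. Therefore
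\begin{align*}
\Delta\Phi-a\,u'^2-b\,v'^2&=(a-1)(f_2-2f_1)+(b-1)(f_1-2f_2)\\
&=(1-2a+b)f_1+(1-2b+a)f_2=G.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
\step{1}{The derivatives $u',v'$ are bounded on $[1,\infty)$, and $\int_1^\infty\Phi'^2\,dr/r<\infty$.}
By Theorem \ref{neg}, $0<a,b\le1$, so $W\ge0$. Integrating \eqref{energy}, we find
\[
Q(r)+2\int_1^r\frac{Q(s)}{s}\,ds\le E(1)\qquad\text{for }r\ge1.
\]
Both claims follow, because $u'^2+v'^2\le2Q$ and
\[
\Phi'^2=\big((a-1)u'+(b-1)v'\big)^2\le4Q.
\]

\step{2}{We show that $\Phi'(r)\to0$ as $r\to\infty$.}
By \eqref{bog}, $r\Phi'(r)$ is nondecreasing. In particular $\Phi'(r)\ge\Phi'(1)/r$ for $r\ge1$, so $\liminf\Phi'\ge0$. On the other hand, if $\Phi'(r)>0$, then $\Phi'(s)\ge r\Phi'(r)/s$ for all $s\ge r$, and so
\[
\frac{\Phi'(r)^2}{2}=r^2\Phi'(r)^2\int_r^\infty\frac{ds}{s^3}\le\int_r^\infty\frac{\Phi'(s)^2}{s}\,ds.
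\]
The right side tends to $0$ by Step 1. Hence $\limsup\Phi'\le0$.

\step{3}{We show that $G\to0$, and conclude.}
By \eqref{bog}, $0\le sG(s)\le(s\Phi'(s))'$. Thus Step 2 gives
\[
\int_r^{r+1}G\,ds\le\frac{(r+1)\Phi'(r+1)-r\Phi'(r)}{r}\to0.
\]
By Step 1, $a$ and $b$ are bounded Lipschitz functions on $[1,\infty)$. So $G\ge0$ is Lipschitz, and it follows that $G(r)\to0$.

Every limit point of $(a(r),b(r))$ as $r\to\infty$ therefore solves
\[
a(1-2a+b)=b(1-2b+a)=0,
\]
that is, it is one of $(1,1)$, $(0,0)$, $(\frac12,0)$, $(0,\frac12)$. The set of limit points of a bounded continuous curve is nonempty and connected. Hence $(e^u,e^v)$ converges to one of these four points, and $(u,v)$ is of type (I), (II) or (III). \qed

\section{PROOF OF COROLLARY \ref{rates}}

In this section $C$ and $\delta$ denote positive constants. In Steps 1--3, inequalities are meant for large $r$.

\step{1}{Topological solutions.}
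Let $y=-(u+v)$. By Theorem \ref{neg}, $|u|,|v|\le y$. Taylor expansion gives
\[
\Delta y=f_1+f_2=y+O(y^2)\ge y/4.
\]
Since $\Delta e^{-r/2}\le\frac14e^{-r/2}$ and $y\to0$, the maximum principle yields $y\le Ce^{-r/2}$. Thus $u$, $v$, $f_1$ and $f_2$ decay exponentially.

\step{2}{Non-topological solutions.}
Knowing that $a,b\to0$, we can use the Pohozaev identity as in the easy case of \cite[Lemma 7.3]{HL1}. We have $f_1/a\to1$, $f_2/b\to1$ and $W\le2(f_1+f_2)$. Put $m=-r(u+v)'$, so that $m'=r(f_1+f_2)>0$. By \eqref{energy},
\begin{equation}\label{poh}
(r^2E)'=6rW.
\end{equation}
Hence $(r^2E)'\le12m'$, and
\[
\tfrac34m^2\le r^2Q\le r^2E\le12m+C.
\]
So $m$ is bounded. It follows that $a,b,f_1,f_2\in L^1(\R^2)$, and by \eqref{ode} there are finite limits $ru'\to-\beta_1$ and $rv'\to-\beta_2$.

We may assume $\beta_1\le\beta_2$. Suppose that $\beta_1\le2$. If $\beta_1<\beta_2$, then $b/a\to0$, so $\Delta u<0$. Thus $ru'$ decreases to $-\beta_1\ge-2$, and $a\ge r^{-2}/C$. If $\beta_1=\beta_2$, then $m$ increases to $2\beta_1\le4$, and $a+b\ge2e^{(u+v)/2}\ge r^{-2}/C$. Either conclusion contradicts $a,b\in L^1(\R^2)$. Hence $\beta_1,\beta_2>2$.

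Now $a,b=O(r^{-2-\delta})$, so $ru'=-\beta_1+O(r^{-\delta})$ and $rv'=-\beta_2+O(r^{-\delta})$. One more integration gives the expansions in (2). Finally, integrating \eqref{poh} over $(0,\infty)$ shows that the left side of \eqref{ineq} equals $6\int_0^\infty rW\,dr$. The right side equals $6\int_0^\infty r(f_1+f_2)\,dr$. Since
\[
W-f_1-f_2=a^2-ab+b^2>0\qquad\text{for all }r>0,
\]
inequality \eqref{ineq} follows.

\step{3}{Mixed-type solutions.}
By symmetry, let $u\to\log\frac12$ and $v\to-\infty$. Put $w=u+2v$. Then
\[
(rw')'=-3rf_2,\qquad e^{w/2}/C\le f_2\le Ce^{w/2},
\]
so $rw'$ is eventually decreasing. If it stayed at or above $-4$, then $f_2\ge r^{-2}/C$, which would give $rw'\to-\infty$. Hence $rw'\le-4-2\delta$, and $f_2=O(r^{-2-\delta})$. Therefore $rw'=-2\beta+O(r^{-\delta})$ for some $\beta>2$, and $v=-\beta\log r+O(1)$.

The function $y=u+\log2$ tends to $0$ and satisfies
\[
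\Delta y=e^y(e^y-1)+b(1-2b-a)=c(r)y+h(r),
\]
where $c(r)\to1$ and $|h|\le Cr^{-\beta}$. For large $M$, the function $\psi=Mr^{-\beta}$ satisfies $\Delta\psi=\beta^2r^{-2}\psi\le c\psi-|h|$. The maximum principle gives $y=O(r^{-\beta})$. Thus $f_1=a(1-e^y+b)$ and $f_2$ are both $O(r^{-\beta})$, and they belong to $L^1(\R^2)$.

\step{4}{Intersections.}
Let $d=u-v\not\equiv0$. It solves the linear equation
\[
\Delta d=3(f_2-f_1)=p(r)\,d,\qquad p=3(2a+2b-1)\int_0^1a^\theta b^{1-\theta}\,d\theta,
\]
with $p$ bounded and continuous. By uniqueness, the zeros of $d$ in $(0,\infty)$ are simple. They do not accumulate at $0$. Indeed, if $N_1\ne N_2$ then $|d|\to\infty$ there. If $N_1=N_2$, then $d$ is regular at the origin, and $d(0)\neq0$ by uniqueness again.

In case (III), $|d|\to\infty$ as $r\to\infty$. In case (I), $p\to9$, and in case (II), $p=O(r^{-2-\delta})$. In both of these cases the positive function $\phi=\sqrt{\log r}$ satisfies, for large $r$,
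\[
\Delta\phi=-\frac{\phi}{4r^2\log^2r}\le p\,\phi.
\]
By Sturm's comparison theorem, $d$ has at most one zero in that range. \qed

\section{SYSTEMS OF HIGHER RANK}

\noindent{\bf Proof of Theorem \ref{rank}.}
Write $D=\operatorname{diag}(d_1,\dots,d_n)$, $a_i=e^{u_i}$ and $f_i=a_i(1-(K\mathbf a)_i)$, where bold letters denote column vectors. Then \eqref{gen} reads $\Delta\mathbf u=-K\mathbf f$.

\step{1}{The vector $\mathbf a$ is bounded.}
Let $S=\sum_id_ia_i$ and $q=\mathbf a^TDK\mathbf a=\sum_id_ia_i(K\mathbf a)_i$. There is $\lambda>0$ with $q\ge\lambda S^2$. By the symmetry of $DK$ and the Cauchy-Schwarz inequality,
\[
\Delta S\ge-\mathbf a^TDK\mathbf f=\sum_id_ia_i(K\mathbf a)_i^2-q\ge q\Big(\frac qS-1\Big).
\]
Hence $y=\lambda S$ satisfies $\Delta y\ge y^2$ wherever $y\ge2$. Take the barrier $z\ge24$ of \eqref{bar} with $R=1$, centered at any point $x_0$ with $|x_0|\ge2$. At a positive maximum of $y-z$ we would have $\Delta y\ge y^2>z^2\ge\Delta z$, which is impossible. So $y(x_0)\le z(x_0)=24$.

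\step{2}{The two identities.}
Let $\boldsymbol\xi=K^{-1}(1,\dots,1)^T$, and define
\begin{gather*}
Q=\mathbf u'^TDK^{-1}\mathbf u',\qquad E=Q+2S-q,\\
\Phi=\sum_id_i(a_i-\xi_iu_i),\qquad G=\sum_id_ia_i\big(1-(K\mathbf a)_i\big)^2.
\end{gather*}
The matrix $DK^{-1}=D(DK)^{-1}D$ is symmetric and positive definite. Since $(2S-q)'=2\mathbf u'^TD\mathbf f$, we have $E'=-2Q/r$. Moreover,
\[
\Delta\Phi-\sum_id_ia_iu_i'^2=(\boldsymbol\xi-\mathbf a)^TDK\mathbf f=\big(K(\boldsymbol\xi-\mathbf a)\big)^TD\mathbf f=G.
\]

\step{3}{Conclusion.}
By Step 1, $E-Q$ is bounded and $\Phi'^2\le CQ$. Hence $\mathbf u'$ is bounded and $\int_1^\infty\Phi'^2\,dr/r<\infty$. Steps 2 and 3 of the proof of Theorem \ref{main} now apply without change and give $G\to0$. So every limit point of $\mathbf a$ satisfies $(K\mathbf a)_i=1$ for all $i$ in its support $J$. The matrix $K_J$ is invertible, because $D_JK_J$ is positive definite. Thus the limit point is determined by $J$, and it is the one given in the statement. The set of limit points is finite and connected, so it is a single point. \qed

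\begin{thebibliography}{99}

\bibitem{CEG} A. Cabot, H. Engler and S. Gadat, On the long time behavior of second order differential equations with asymptotically small dissipation, \emph{Trans. Amer. Math. Soc.} 361 (2009), 5983--6017.

\bibitem{CL} Z. Chen and C.-S. Lin, A new type of non-topological bubbling solutions to a competitive Chern-Simons model, arXiv:1408.3493.

\bibitem{CKLL} K. Choe, N. Kim, Y. Lee and C.-S. Lin, Existence of mixed type solutions in the Chern-Simons gauge theory of rank two in $\R^2$, arXiv:1706.05319.

\bibitem{D1} G. Dunne, Mass degeneracies in self-dual models, \emph{Phys. Lett. B} 345 (1995), 452--457.

\bibitem{D2} G. Dunne, \emph{Self-Dual Chern-Simons Theories}, Lecture Notes in Physics m36, Springer, 1995.

\bibitem{HKP} J. Hong, Y. Kim and P. Y. Pac, Multivortex solutions of the Abelian Chern-Simons-Higgs theory, \emph{Phys. Rev. Lett.} 64 (1990), 2230--2233.

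\bibitem{HL1} H.-Y. Huang and C.-S. Lin, On the entire radial solutions of the Chern-Simons SU(3) system, \emph{Comm. Math. Phys.} 327 (2014), 815--848. Statement numbers refer to arXiv:1305.1400.

\bibitem{HL2} H.-Y. Huang and C.-S. Lin, Classification of the entire radial self-dual solutions to non-Abelian Chern-Simons systems, \emph{J. Funct. Anal.} 266 (2014), 6796--6841.

\bibitem{JW} R. Jackiw and E. J. Weinberg, Self-dual Chern-Simons vortices, \emph{Phys. Rev. Lett.} 64 (1990), 2234--2237.

\bibitem{KL} H.-C. Kao and K. Lee, Self-dual SU(3) Chern-Simons Higgs systems, \emph{Phys. Rev. D} 50 (1994), 6626--6632.

\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.

\bibitem{KLL} T.-J. Kuo, Y. Lee and C.-S. Lin, Blow up at infinity in the SU(3) Chern-Simons model, part I, arXiv:2004.14583.

\bibitem{O} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.

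\bibitem{Y} Y. Yang, The relativistic non-Abelian Chern-Simons equations, \emph{Comm. Math. Phys.} 186 (1997), 199--218.

\end{thebibliography}

\end{document}
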